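\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Oq}{\mathcal O_q}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{\bf A matrix proof of Terwilliger's conjecture\\
on the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger used the root vectors of the $q$-Onsager algebra $\Oq$ to define
four sequences of elements, and conjectured that they satisfy the relations of
the Baseilhac--Shigechi current algebra. He proved this for their images in the
universal Askey--Wilson algebra $\Delta_q$, and in a later paper for $\Oq$
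itself. We prove both theorems directly from the defining relations, by
examining one product of two $2\times2$ matrices. The proof for $\Delta_q$ needs
neither the Casimir element nor closed forms for the root vectors. The proof for
$\Oq$ needs neither a PBW basis nor the Drinfeld type presentation.
\end{abstract}

\section{Introduction}

The subject of this paper is the $q$-Onsager algebra $\Oq$ \cite{bas,qSerre},
which has generators $W_0,W_1$ subject to the $q$-Dolan/Grady relations.
In \cite{BK} Baseilhac and Kolb construct root vectors for $\Oq$.
In \cite[Definition~3.1]{BS} Baseilhac and Shigechi present a current algebra
$\A_q$ that has four sequences of generators. In \cite[Conjecture~6.2]{conj}
Terwilliger builds four sequences in $\Oq$ from the imaginary root vectors, and
predicts that they obey the relations of $\A_q$. The theorem of that paper,
\cite[Theorem~7.6]{conj}, confirms the prediction in the universal Askey--Wilson
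algebra $\Delta_q$.
\medskip

\noindent We know of two proofs of this theorem. The one in \cite{conj} starts
from a closed form for the generating function of the imaginary root vectors in
$\Delta_q$. That closed form is obtained in \cite[Section~5]{pbw} by a
calculation with Chebyshev polynomials and the Casimir element. The other proof
is to establish the whole conjecture, as Terwilliger does in
\cite[Section~12]{ACE2}. His argument relies on a PBW basis for $\A_q$ found with
the diamond lemma \cite[Theorem~6.1]{ACE1}, a tensor product factorization of
$\A_q$ \cite[Theorem~10.4]{ACE1}, and the Drinfeld type relations of Lu and Wang
\cite{LW}.
\medskip

\noindent Our proofs use none of these results. We arrange four generating
functions in a $2\times2$ matrix $K$, and also in a companion matrix $K'$. If the
relations that are linear in the generating functions hold, then $K'K$ is a
multiple of the identity, and the multiplier commutes with $W_0,W_1$. This
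multiplier is exactly the product that Terwilliger's definition sets equal to
$1$. In $\Delta_q$ a solution of the linear relations can be read off from the
presentation, and rescaling it proves \cite[Theorem~7.6]{conj}. In $\Oq$ we argue
in the opposite direction: we define $K$ by the equation $K'K=I$, and deduce the
relations.
\medskip

\noindent Several ingredients come from earlier work. Up to normalization and a
reordering of its entries, $K$ is the $K$-matrix of \cite{BS}. The coaction and
intertwining relations that we use are found in \cite{BS,LBG}, and the inversion
of $K$ is treated in \cite{LBG}. For $\A_q$, the factorization in
Proposition~\ref{prop:fac} and a form of Lemma~\ref{lem:F} are due to Terwilliger
\cite[Sections~9,~10]{ACE2}; Baseilhac and Gainutdinov \cite{BG} use his results
to obtain an LDU type decomposition of $K$. The $K$-matrix of the Askey--Wilson
algebra and its central determinant are described in \cite[Section~3]{avatars}.
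In \cite[Section~3]{BB} Baseilhac and Belliard fix the quantum determinant and
compute the generators recursively, in an algebra where the relations are already
assumed. What we add is a short derivation of the factorization from the linear
relations alone, and a derivation of all the relations from $K'K=I$.
\medskip

\noindent Here is an outline. Sections 2, 3 fix the notation and state the
problem. Section 4 gives the factorization, and Section 5 completes the proof for
$\Delta_q$. Sections 6, 7 are needed only for the stronger theorem about $\Oq$.

\section{Preliminaries}

Let $\mathbb F$ be any field, and let $0\ne q\in\mathbb F$ not be a root of
unity. Algebras are associative, unital, and over $\mathbb F$. We write
$\mathbb N=\{0,1,2,\ldots\}$ and
\begin{gather*}
[X,Y]=XY-YX,\qquad [X,Y]_q=qXY-q^{-1}YX,\\
\e=q-q^{-1},\qquad [2]=q+q^{-1},\qquad \lambda=\e^2[2],\qquad \rho=-\e^2[2]^2.
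\end{gather*}
Let $\A$ be an algebra. A formal power series over $\A$ is {\it normalized} if
its constant term is $1$. We regard $X=\sum_{n\in\mathbb N}X_nz^{-n}$ as a power
series in $t$ by setting
\[
z=qt+q^{-1}t^{-1},
\]
and we write $\bar X$ for the power series in $t$ obtained by substituting
$q^{-1}t+qt^{-1}$ for $z$ instead. Thus $z^{-n}$ has lowest term $q^nt^n$ in $X$,
and $q^{-n}t^n$ in $\bar X$.

\begin{lemma}\label{lem:root}
For normalized $U\in\A[[t]]$ there is a unique normalized $X\in\A[[z^{-1}]]$ with
$\bar XUX=1$. Its coefficients lie in the subalgebra generated by those of $U$.
\end{lemma}
\begin{proof}
For $n\ge1$, the coefficient of $t^n$ in $\bar XUX$ is $(q^n+q^{-n})X_n$ plus a
polynomial in $X_1,\ldots,X_{n-1}$ and the coefficients of $U$.
\end{proof}

\section{The algebra $\Oq$ and the four sequences}

We write $A,B$ for $W_0,W_1$. The algebra $\Oq$ has generators $A,B$ and the
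{\it $q$-Dolan/Grady relations}
\begin{equation}\label{eq:DG}
[A,[A,[A,B]_q]_{q^{-1}}]=\rho[A,B],\qquad
[B,[B,[B,A]_q]_{q^{-1}}]=\rho[B,A].
\end{equation}
For the rest of this section and in Section 4, however, $A,B$ may be any two
elements of any algebra $\A$.
\medskip

\noindent Put $g=[A,B]_q$, and define the derivation $DX=\lambda^{-1}[g,X]$. The
real root vectors $x_n=B_{n\delta+\alpha_1}$ and the imaginary root vectors
$B_{n\delta}$ are defined in \cite{BK}, \cite[Section~3]{conj} by
\begin{align*}
&x_{-1}=A,\qquad x_0=B,\qquad x_{n+1}=x_{n-1}+Dx_n &&(n\ge0),\\
&B_{n\delta}=q^{-2}x_{n-1}A-Ax_{n-1}+(q^{-2}-1)\sum_{j=0}^{n-2}x_jx_{n-2-j}
&&(n\ge1).
\end{align*}
In terms of $F=\sum_{n\ge0}x_nt^{n+1}$ and
$\Theta=1+(q^{-2}-1)^{-1}\sum_{n\ge1}B_{n\delta}t^n$, these definitions read
\begin{equation}\label{eq:roots}
(t^{-1}-t-D)F=B+tA,\qquad\quad \Theta=1+F^2+\e^{-1}[A,F]_q .
\end{equation}

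\begin{definition}\label{def:T}
(See \cite[Conjecture~6.2]{conj}.) Put $\tilde G_0=-\e[2]^2$. Define
$\tilde G_1,\tilde G_2,\ldots$ by requiring that
$X=\tilde G_0^{-1}\sum_{n\in\mathbb N}\tilde G_n[2]^nz^{-n}$ satisfy
$\bar X\Theta X=1$. Put $W_0=A$, $W_1=B$, and for $k\in\mathbb N$,
\begin{gather*}
W_{-k-1}=W_{k+1}+\rho^{-1}[\tilde G_{k+1},W_0]_q,\qquad
W_{k+2}=W_{-k}+\rho^{-1}[W_1,\tilde G_{k+1}]_q,\\
G_{k+1}=\tilde G_{k+1}+[2]\,[W_1,W_{-k}].
\end{gather*}
\end{definition}

\noindent The equation $\bar X\Theta X=1$ is the one that defines the
$q$-expansion in \cite[Definition~4.9]{conj}, with the factors in a different
order. The order is immaterial in $\Delta_q$ and $\Oq$, because the $B_{n\delta}$
commute there; this fact \cite[Proposition~5.12]{BK} will also follow from our
proofs. Note that Definition~\ref{def:T} is compatible with algebra
homomorphisms.
\medskip

\noindent The {\it current algebra relations} are the following, for
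$k,\ell\in\mathbb N$:
\begin{align}
&[W_0,W_{k+1}]=[W_{-k},W_1]=(\tilde G_{k+1}-G_{k+1})/[2],\label{eq:R1}\\
&[W_0,G_{k+1}]_q=[\tilde G_{k+1},W_0]_q=\rho W_{-k-1}-\rho W_{k+1},\label{eq:R2}\\
&[G_{k+1},W_1]_q=[W_1,\tilde G_{k+1}]_q=\rho W_{k+2}-\rho W_{-k},\label{eq:R3}\\
&[X_k,X_\ell]=0,\qquad [X_k,Y_\ell]+[Y_k,X_\ell]=0.\label{eq:R4}
\end{align}
In \eqref{eq:R4}, the sequences $(X_k)$, $(Y_k)$ range over $(W_{-k})$,
$(W_{k+1})$, $(G_{k+1})$, $(\tilde G_{k+1})$. We now pass to generating
functions.

\begin{definition}
A {\it quadruple} consists of $a,b,P,Q\in\A[[z^{-1}]]$ such that $P,Q$ are
normalized, $a=Az^{-1}+O(z^{-2})$, and $b=Bz^{-1}+O(z^{-2})$. The {\it linear
relations} are
\begin{align}
&[A,a]=[B,b]=0,\label{eq:L0}\\
&[A,b]=[a,B]=\e(Q-P),\label{eq:L1}\\
&[A,Q]_q=[P,A]_q=\e(za-[2]b),\label{eq:L2}\\
&[Q,B]_q=[B,P]_q=\e(zb-[2]a).\label{eq:L3}
\end{align}
With $w$ a second indeterminate, the {\it quadratic relations} are
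\begin{equation}\label{eq:Q}
[X(z),X(w)]=0,\qquad [X(z),Y(w)]+[Y(z),X(w)]=0\qquad (X,Y\in\{a,b,P,Q\}).
\end{equation}
The {\it swap} replaces $(A,B,a,b,P,Q)$ by $(B,A,b,a,Q,P)$. It preserves both
sets of relations.
\end{definition}

\begin{lemma}\label{lem:goal}
Suppose that some quadruple satisfies the linear relations, the quadratic
relations, and $\bar P\Theta P=1$. Then the elements of Definition~\ref{def:T}
satisfy \eqref{eq:R1}--\eqref{eq:R4}, and the $B_{n\delta}$ mutually commute.
\end{lemma}
\begin{proof}
Take the coefficients of $[2]^kz^{-k-1}$ in $a$, $b$, $-\e[2]P$, $-\e[2]Q$ as
candidates for $W_{-k}$, $W_{k+1}$, $\tilde G_{k+1}$, $G_{k+1}$. Then
\eqref{eq:L1}--\eqref{eq:Q} become \eqref{eq:R1}--\eqref{eq:R4}. The candidates
for $\tilde G_{k+1}$ are correct by Lemma~\ref{lem:root}. So are the others,
because the recursions in Definition~\ref{def:T} are among
\eqref{eq:R1}--\eqref{eq:R3}. Finally, $\Theta=\bar P^{-1}P^{-1}$ and the
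coefficients of $P$ commute.
\end{proof}

\section{A factorization}

Given a quadruple, define two matrices over $\A[[t]]$:
\begin{align*}
K&=\mat{P}{r}{s}{Q}, & r&=qb-q^{-1}t^{-1}a, & s&=q^{-1}b-qta,\\
K'&=\mat{\bar Q}{-r'}{-s'}{\bar P}, & r'&=q^{-1}\bar b-qt^{-1}\bar a,
& s'&=q\bar b-q^{-1}t\bar a.
\end{align*}
Their product is
\begin{equation}\label{eq:KK}
K'K=\mat{\bar QP-r's}{\bar Qr-r'Q}{\bar Ps-s'P}{\bar PQ-s'r}.
\end{equation}
Also define
\[
M=\mat{qA}{-\e}{\e}{q^{-1}A},\qquad\quad N=\mat{q^{-1}B}{-\e t^{-1}}{\e t}{qB},
\]
and obtain $M',N'$ from $M,N$ by exchanging the two diagonal entries. Conjugation
by $\left(\begin{smallmatrix}0&1\\-t&0\end{smallmatrix}\right)$ is the map
\begin{equation}\label{eq:conj}
\mat{Y_{11}}{Y_{12}}{Y_{21}}{Y_{22}}\mapsto
\mat{Y_{22}}{-t^{-1}Y_{21}}{-tY_{12}}{Y_{11}}.
\end{equation}
The swap followed by \eqref{eq:conj} fixes $K,K'$ and exchanges
$M\leftrightarrow N$, $M'\leftrightarrow N'$.
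\medskip

\noindent The linear relations say that the four series
\begin{align*}
e_1&=[A,a], & e_2&=[A,b]-\e(Q-P),\\
e_3&=[P,A]_q-\e(za-[2]b), & e_4&=[A,Q]_q-\e(za-[2]b)
\end{align*}
vanish, together with their swaps. For every quadruple, matrix multiplication
gives
\begin{align}
KM-M'K&=\mat{e_3}{q^{-2}t^{-1}e_1-e_2}{q^2te_1-e_2}{-e_4},\label{eq:E}\\
K'M'-MK'&=\mat{-\bar e_4}{\bar e_2-q^2t^{-1}\bar e_1}
{\bar e_2-q^{-2}t\bar e_1}{\bar e_3}.\label{eq:Ep}
\end{align}
For the rest of this section, assume that the linear relations hold. By
\eqref{eq:E}, \eqref{eq:Ep} and the swap,
\begin{equation}\label{eq:int}
KM=M'K,\qquad KN=N'K,\qquad K'M'=MK',\qquad K'N'=NK'.
\end{equation}

\begin{lemma}\label{lem:Z}
We have $K'K=ZI$, where $Z\in\A[[t]]$ commutes with $A$ and $B$.
\end{lemma}
\begin{proof}
By \eqref{eq:int}, $Y=K'K$ commutes with $M$ and $N$. Put $d=Y_{11}-Y_{22}$. The
four entries of $YM=MY$ are
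\begin{equation}\label{eq:YM}
q[A,Y_{11}]=\e(Y_{12}+Y_{21})=-q^{-1}[A,Y_{22}],\qquad
[Y_{21},A]_q=\e d=-[A,Y_{12}]_q .
\end{equation}
Three entries of $YN=NY$ are
\[
q^{-1}[B,Y_{11}]=\e(tY_{12}+t^{-1}Y_{21})=-q[B,Y_{22}],\qquad
\e d=t[Y_{12},B]_q .
\]
The equations on the left give $\e[2](1-t^2)Y_{12}=[A-tB,d]$. So if $t^n$ divides
$d$, then $t^n$ divides $Y_{12}$, and then $t^{n+1}$ divides $d$. Hence $d=0$ and
$Y_{12}=0$. The equations on the left now give $Y_{21}=0$ and
$[A,Y_{11}]=[B,Y_{11}]=0$.
\end{proof}

\begin{lemma}\label{lem:F}
We have $DP=0$ and $s=FP$.
\end{lemma}
\begin{proof}
In any algebra $[[A,B]_q,P]+[[B,P]_q,A]+[[P,A]_q,B]=0$. By the linear relations
the last two terms are $\e z[b,A]$ and $\e z[a,B]$, which cancel. So $DP=0$.
Next,
\begin{align*}
[g,a]&=[A,[B,a]]_q=\e[A,P-Q]_q=\e\bigl([A,P]_q-[P,A]_q\bigr),\\
[g,b]&=[[A,b],B]_q=\e[Q-P,B]_q=\e\bigl([B,P]_q-[P,B]_q\bigr).
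\end{align*}
In other words,
\begin{equation}\label{eq:Da}
\e Da=[A,P],\qquad\quad \e Db=[B,P].
\end{equation}
Since $[P,A]_q=\e AP-q[A,P]$ and $[B,P]_q=\e BP+q^{-1}[B,P]$, the relations
\eqref{eq:L2}, \eqref{eq:L3} yield
\begin{equation}\label{eq:AP}
AP=za-[2]b+qDa,\qquad\quad BP=zb-[2]a-q^{-1}Db.
\end{equation}
Adding $t$ times the first equation to the second gives
$(B+tA)P=(t^{-1}-t-D)s$. By \eqref{eq:roots} and $DP=0$, the same holds with $FP$
in place of $s$. The operator $t^{-1}-t-D$ is injective on Laurent series in $t$,
as one sees from the lowest term.
\end{proof}

\begin{proposition}\label{prop:fac}
We have $Z=\bar P\Theta P$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:F} and the linear relations,
\[
[A,F]_qP=q[A,s]+F[P,A]_q=\e(Q-P)-\e F(r+s).
\]
So $\Theta P=Q-Fr$ by \eqref{eq:roots}. The lower left entry of \eqref{eq:KK} is
zero, so $s'=\bar PsP^{-1}=\bar PF$. The lower right entry is therefore
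$Z=\bar P(Q-Fr)=\bar P\Theta P$.
\end{proof}

\section{The universal Askey--Wilson algebra $\Delta_q$}

The algebra $\Delta_q$ \cite[Definition~1.2]{uaw} has generators $A,B,C$. Its
relations state that the elements $\alpha,\beta,\gamma$ defined by
\begin{equation}\label{eq:AW}
[B,C]_q=\e(\alpha-[2]A),\quad [C,A]_q=\e(\beta-[2]B),\quad
[A,B]_q=\e(\gamma-[2]C)
\end{equation}
are central. Applied to $A,B\in\Delta_q$, Definition~\ref{def:T} gives the images
of the corresponding elements of $\Oq$ under the natural homomorphism
$\Oq\to\Delta_q$. So the following is \cite[Theorem~7.6]{conj}.

\begin{theorem}\label{thm:AW}
The relations \eqref{eq:R1}--\eqref{eq:R4} hold for the elements of $\Delta_q$
given by Definition~\ref{def:T}.
\end{theorem}
\begin{proof}
Put $C'=C+\e^{-1}[A,B]$. Then
\[
[A,C']_q-[C,A]_q=[A,\gamma]=0,\qquad [C',B]_q-[B,C]_q=[\gamma,B]=0.
\]
By this and \eqref{eq:AW}, the linear relations hold for the quadruple
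\begin{align*}
a&=z^{-1}\Bigl(A+\frac{z\beta+[2]\alpha}{z^2-[2]^2}\Bigr), & P&=1+z^{-1}C,\\
b&=z^{-1}\Bigl(B+\frac{z\alpha+[2]\beta}{z^2-[2]^2}\Bigr), & Q&=1+z^{-1}C'.
\end{align*}
By Lemma~\ref{lem:Z} and Proposition~\ref{prop:fac}, the normalized series
$Z=\bar P\Theta P$ commutes with $A,B$. It is central, because $A,B,\gamma$
generate $\Delta_q$. Lemma~\ref{lem:root} provides a central normalized series
$\zeta$ with $\bar\zeta Z\zeta=1$.

Multiply $a,b,P,Q$ by $\zeta$. The linear relations persist, and now
$\bar P\Theta P=1$. Up to adding central series, the new $a,b,P,Q$ are
$fA,fB,fC,fC'$ with the same central factor $f=z^{-1}\zeta$. So the quadratic
relations hold by the antisymmetry of the commutator. Apply
Lemma~\ref{lem:goal}.
\end{proof}

\section{The linear relations in $\Oq$}

From now on $\A=\Oq$. Here we have no explicit quadruple, so we let the equation
$K'K=I$ produce one.

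\begin{lemma}\label{lem:exist}
There is a unique quadruple such that $K'K=I$. It has $P_1=-g/(\e[2])$.
\end{lemma}
\begin{proof}
For any quadruple, $r$ and $r'$ are $-A+O(t)$, while $s$ and $s'$ are
$tB+O(t^2)$. So $K'K\equiv I$ modulo $t$, and its lower left entry is $O(t^2)$.
From \eqref{eq:KK} we read off the following coefficients, for $n\ge1$.
\[
\begin{array}{c|c|l}
\text{entry}&\text{power of }t&\text{coefficient}\\ \hline
(1,2)&t^{n-1}&(q^{1-n}-q^{n-1})a_n+\cdots\\
(2,1)&t^{n}&(q^{n-1}-q^{1-n})b_n+\cdots\\
(1,1)&t^{n}&q^{n}P_n+q^{-n}Q_n+\cdots\\
(2,2)&t^{n}&q^{-n}P_n+q^{n}Q_n+\cdots
\end{array}
\]
The omitted terms involve only $a_j,b_j,P_j,Q_j$ with $j<n$ and, in the last two
rows, $a_n,b_n$. We must make every row vanish. The first two rows vanish
automatically if $n=1$, and determine $a_n,b_n$ if $n\ge2$. The last two rows
then determine $P_n,Q_n$, since $q^{2n}\ne q^{-2n}$. For $n=1$ they read
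$qP_1+q^{-1}Q_1+AB=0$ and $q^{-1}P_1+qQ_1+BA=0$, which gives $P_1$.
\end{proof}

\noindent We fix this quadruple for the rest of the paper. Put
$y=[g,A]_q+\rho B$. The first relation in \eqref{eq:DG} says that $[A,y]=0$.

\begin{proposition}\label{prop:lin}
The linear relations hold, and $\bar P\Theta P=1$.
\end{proposition}
\begin{proof}
The swap preserves \eqref{eq:DG} and the equation $K'K=I$. So for the first
assertion it suffices to show that $e_1,\ldots,e_4$ vanish. Their constant terms
are zero. Suppose that $n\ge1$ and $e_i=c_iz^{-n}+O(z^{-n-1})$ for all $i$. We
show that each $c_i$ is zero.

Let $E,E'$ denote the matrices \eqref{eq:E}, \eqref{eq:Ep}. Then
\begin{equation}\label{eq:err}
K'E+E'K=K'KM-MK'K=0.
\end{equation}
Modulo $t$, both $K$ and $K'$ are upper triangular with diagonal entries $1$.
Therefore the coefficient of $t^{n-1}$ in the $(1,2)$-entry of \eqref{eq:err}
gives
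\[
(q^{n-2}-q^{2-n})c_1=0.
\]
So $c_1=0$ if $n\ne2$. If $n=2$, the coefficient of $z^{-1}$ in $e_3$ is zero, so
$a_2=[2]B+\e^{-1}[P_1,A]_q=-y/\lambda$. Thus $c_1=[A,a_2]=0$ in this case too.

Since $c_1=0$, the coefficients of $t^n$ in $E$ and $E'$ have the form
\[
q^n\mat{c_3}{\ast}{-c_2}{-c_4},\qquad\quad q^{-n}\mat{-c_4}{\ast}{c_2}{c_3},
\]
and there are no lower terms. The $(2,1)$-entry of \eqref{eq:err} gives
$(q^{-n}-q^n)c_2=0$, so $c_2=0$. The diagonal entries then give
$q^nc_3=q^{-n}c_4$ and $q^{-n}c_3=q^nc_4$, so $c_3=c_4=0$.

The second assertion now follows from Proposition~\ref{prop:fac}.
\end{proof}

\section{The quadratic relations in $\Oq$}

We first show that the coefficients of $P$ commute, and then deduce the other
quadratic relations. The next lemma is the coaction of \cite{BS}, evaluated on a
two-dimensional module. We include a verification.

\begin{lemma}\label{lem:hom}
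There are algebra homomorphisms
$\phi,\phi':\Oq\to{\rm Mat}_2(\Oq[t,t^{-1}])$ that send $(A,B)$ to $(M,N)$ and
$(M',N')$, respectively. With $\mu(t)=\e^2(qt-q^{-1}t^{-1})$,
\begin{equation}\label{eq:phig}
\phi(g)=\mat{g-\mu(t)}{-\lambda(B+t^{-1}A)}{0}{g-\mu(t^{-1})},\qquad
\phi'(g)=\mat{g-\mu(t)}{0}{\lambda(B+tA)}{g-\mu(t^{-1})}.
\end{equation}
\end{lemma}
\begin{proof}
Multiplying out, we find that $[M,N]_q$ and $[M',N']_q$ are the matrices in
\eqref{eq:phig}, and that $[[M,N]_q,M]_q+\rho N$ is equal to
\[
\mat{qy+q^{-1}\e\lambda B}{-\e^2[B,A]_q}{\e^2g}{q^{-1}y-q\e\lambda B}
-\e^2(t+t^{-1})\bigl((q^2+q^{-2})M-[2]AI\bigr).
\]
The second term commutes with $M$. The first term $Y$ has
$Y_{12}+Y_{21}=\lambda[A,B]$ and $Y_{11}-Y_{22}=\e[g,A]_q$. It satisfies
\eqref{eq:YM}, because $[A,y]=0$ and $[A,[B,A]_q]_q=[g,A]_q$. So $Y$ also
commutes with $M$, and $M,N$ satisfy the first relation in \eqref{eq:DG}. The
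second relation follows by the swap and \eqref{eq:conj}. Finally, \eqref{eq:DG}
is invariant under $q\mapsto q^{-1}$, and this substitution followed by
conjugation by ${\rm diag}(1,-1)$ turns $M,N$ into $M',N'$.
\end{proof}

\noindent The centralizer of $g$ is determined by Zhu \cite{Zhu} using a PBW
basis. We need only the following statement, which we prove directly.

\begin{lemma}\label{lem:cent}
If $X\in\Oq$ commutes with $g$, then $X$ commutes with $P$. In particular
$[P(z),P(w)]=0$.
\end{lemma}
\begin{proof}
Let $V_n$ be the span of the words in $A,B$ of length at most $n$. Let $\psi(X)$,
$\psi'(X)$ be the coefficients of $t^0$ in $\phi(X)_{11}$, $\phi'(X)_{11}$. If
$X$ is a word with $i$ letters $A$ and $j$ letters $B$, then modulo
$V_{i+j-1}[t,t^{-1}]$ we have $\phi(X)_{11}\equiv q^{i-j}X$ and
$\phi'(X)_{11}\equiv q^{j-i}X$. Hence $\psi,\psi'$ preserve each $V_n$, and for
$X\in V_n$,
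\begin{equation}\label{eq:low}
\phi(X)_{11}-\psi(X)\in V_{n-1}[t,t^{-1}],\qquad X-\psi(\psi'(X))\in V_{n-1}.
\end{equation}

We prove the lemma for $X\in V_n$ by induction on $n$, the case $n=0$ being
clear. The matrices $Y=\phi(X)$ and $Y'=\phi'(X)$ commute with $\phi(g)$ and
$\phi'(g)$, respectively. By \eqref{eq:phig},
\[
(t^{-1}-t-D)Y_{21}=0,\qquad\quad (t^{-1}-t+D)Y'_{12}=0.
\]
So $Y_{21}=Y'_{12}=0$, and consequently $Y_{11}$ commutes with $g$. By
\eqref{eq:int} we have $KY=Y'K$, and the $(1,1)$-entry is $PY_{11}=Y'_{11}P$. By
\eqref{eq:low} and induction, $Y_{11}-\psi(X)$ commutes with $P$. Therefore
\begin{equation}\label{eq:Liou}
P\psi(X)P^{-1}-\psi(X)=Y'_{11}-Y_{11}.
\end{equation}
The left side is a series in $z^{-1}$ with no constant term, so the Laurent
polynomial on the right involves only positive powers of $t$. But $KM=M'K$ and
$KN=N'K$ use only the linear relations and the equation $z=qt+q^{-1}t^{-1}$.
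So they remain true, and hence so does \eqref{eq:Liou}, if we expand $z^{-1}$ in
powers of $t^{-1}$ instead of $t$. Thus the same Laurent polynomial involves only
negative powers of $t$, and it is zero.

We conclude that $\psi'(X)=\psi(X)$, and that this element of $V_n$ commutes with
$g$ and $P$. Applying the conclusion to $\psi'(X)$, we see that $\psi(\psi'(X))$
commutes with $g$ and $P$. By \eqref{eq:low} and induction, $X$ commutes with
$P$. The last assertion follows since $DP=0$.
\end{proof}

\noindent The next result is closely related to the compact presentation of
$\A_q$ \cite[Theorem~1.1]{compact}. The device of taking $q$-commutators of
relations appears in \cite[Section~3]{ACE1}.

\begin{proposition}\label{prop:quad}
The quadratic relations hold.
\end{proposition}
\begin{proof}
For $X,Y\in\Oq[[z^{-1}]]$ put
\[
\{X,Y\}=X(z)Y(w)-X(w)Y(z),\qquad \langle X,Y\rangle=\{X,Y\}+\{Y,X\}.
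\]
The relations \eqref{eq:Q} read $\{X,X\}=0$ and $\langle X,Y\rangle=0$. By
Lemma~\ref{lem:cent} and the swap, $\{P,P\}=\{Q,Q\}=0$.

Consider the columns $u=(a,b)^{\sf T}$ and $v=(A,B)^{\sf T}$. By \eqref{eq:Da}
and \eqref{eq:AP},
\[
[v,P]=\e Du,\qquad vP=(z+L)u,\qquad L=\mat{qD}{-[2]}{-[2]}{-q^{-1}D}.
\]
The operator $L$ commutes with $D$, and with left and right multiplication by
$P$. Hence
\[
(z+L)(w+L)[u(w),P(z)]=(z+L)[v,P(z)]P(w)=\e(Dv)P(z)P(w).
\]
The right side is symmetric in $z,w$, and $z+L$, $w+L$ are injective (consider
the highest power of $z$ or $w$). So $[u(w),P(z)]=[u(z),P(w)]$, which means
$\langle P,a\rangle=\langle P,b\rangle=0$. By the swap,
$\langle Q,a\rangle=\langle Q,b\rangle=0$.

It remains to treat $m=\{a,a\}$, $\{b,b\}$, $\langle a,b\rangle$, and
$\langle P,Q\rangle$. Put $h=za-[2]b$, so that
\[
[P,A]_q=\e h,\qquad [a,A]=0,\qquad [b,A]=\e(P-Q),\qquad [h,A]=\e[2](Q-P).
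\]
From $[\{P,P\},A]_{q^2}=0$ we get $q\{P,h\}+q^{-1}\{h,P\}=0$. Apply
$[\,\cdot\,,A]_q$ to $\langle P,a\rangle=0$, to $\langle P,b\rangle=0$, and to
this last equation, using the rules
\[
[XY,A]_q=[X,A]_qY+qX[Y,A]=X[Y,A]_q+q^{-1}[X,A]Y.
\]
The results are, in order,
\begin{align}
(z+w)m&=[2]\langle a,b\rangle,\label{eq:m1}\\
\langle h,b\rangle&=q\{P,Q\}+q^{-1}\{Q,P\},\label{eq:m2}\\
\{h,h\}&=-q^2\{P,Q\}-q^{-2}\{Q,P\}.\label{eq:m3}
\end{align}
Comparing \eqref{eq:m1} with its swap gives $\{b,b\}=m$. Now add $[2]$ times
\eqref{eq:m2} to \eqref{eq:m3}, noting that $h+[2]b=za$. Also add \eqref{eq:m2}
to its swap. We obtain
\begin{equation}\label{eq:m4}
(zw-[2]^2)m=\langle P,Q\rangle,\qquad
(z+w)\langle a,b\rangle-4[2]m=[2]\langle P,Q\rangle.
\end{equation}
By \eqref{eq:m1} and \eqref{eq:m4},
\[
\bigl((z+w)^2-[2]^2zw+[2]^4-4[2]^2\bigr)m=0.
\]
The scalar factor is monic in $z$, so $m=0$. Then
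$\langle a,b\rangle=\langle P,Q\rangle=0$ by \eqref{eq:m1} and \eqref{eq:m4}.
\end{proof}

\noindent We have now proved \cite[Conjecture~6.2]{conj}.

\begin{theorem}
The relations \eqref{eq:R1}--\eqref{eq:R4} hold for the elements of $\Oq$ given
by Definition~\ref{def:T}.
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:lin}, \ref{prop:quad} with Lemma~\ref{lem:goal}.
\end{proof}

\end{document}
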